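\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[The optimal error term for lacunary denominators]
{Quantitative Diophantine approximation and Fourier decay:
the optimal error term for lacunary denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a probability measure on $[0,1]$ with
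$|\widehat\mu(t)|\ll(\log|t|)^{-A}$, and let $(q_n)$ be a real lacunary
sequence. For $A>2$, Tan and Zhou showed that for $\mu$-almost all $x$ the number
of $n\le N$ with $\|q_nx-\gamma\|\le\psi(q_n)$ is
$2\Psi+O(\Psi^{1/2}(\log\Psi)^{3/2+\varepsilon})$, where
$\Psi=\sum_{n\le N}\psi(q_n)$. We lower the exponent $3/2$ to
$1/(2\lfloor A/2\rfloor)$ for every $A\ge4$. We prove that the new exponent is
optimal, and that $3/2$ is optimal for $2<A<4$. More generally, we give a
necessary and sufficient series criterion for an error term to be valid under a
given rate of decay. In particular, the error term $O(\sqrt{\Psi\log\log\Psi})$
is guaranteed exactly when the decay is at least as fast as
$(\log|t|)^{-c\log\log\log|t|}$ for some $c>0$.
\end{abstract}
\keywords{Inhomogeneous Diophantine approximation, lacunary sequence, Fourier
decay, Riesz product.}
\subjclass[2020]{Primary 11J83; Secondary 11K60, 42A55, 60F15}
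\maketitle

\section{Introduction}

\subsection{Metric approximation with lacunary denominators}
Write $\|y\|$ for the distance from $y$ to $\Z$, and $e(y)=\exp(2\pi\mathrm{i}y)$.
Given $\gamma\in[0,1]$, a function $\psi\colon\R\to(0,\frac12]$ and a sequence
$\mathcal A=(q_n)_{n\in\N}$ of positive reals, put
$$R(x,N):=\sharp\{1\le n\le N\colon\|q_nx-\gamma\|\le\psi(q_n)\},\qquad
\Psi(N):=\sum_{n=1}^N\psi(q_n).$$
This paper is about the size of the error
$$D(x,N):=R(x,N)-2\Psi(N).$$
In almost everywhere bounds for $D(x,N)$, the implied constant may depend on
everything except $N$.

Suppose first that $q_n=n$ and that $\psi$ is non-increasing. By the theorems of
Khintchine \cite{K24} and Sz\"usz \cite{S58}, for Lebesgue almost all $x$ the
count $R(x,N)$ is unbounded exactly when $\Psi(N)$ is. Schmidt \cite{S64} refined
this to $D(x,N)=O(\Psi(N)^{1/2}(\log(\Psi(N)+2))^{2+\varepsilon})$.

One would like to replace Lebesgue measure by any measure $\mu$ whose Fourier
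transform $\widehat\mu(t)=\int e(-tx)\dd\mu(x)$ decays. The denominators must
then be restricted, because Kaufman \cite{K80} found measures with polynomial
Fourier decay on the badly approximable numbers. We assume throughout that
$\mathcal A$ is \emph{lacunary}, that is, for some $K>1$,
\begin{equation}\label{gap}
q_{n+1}\ge Kq_n\qquad(n\in\N).
\end{equation}
The earlier results concern probability measures $\mu$ on $[0,1]$ with
\begin{equation}\label{logdecay}
\widehat\mu(t)=O\big((\log|t|)^{-A}\big)\quad\text{as }|t|\to\infty.
\end{equation}

\begin{thm}[Pollington-Velani-Zafeiropoulos-Zorin, \cite{PVZZ22}]
Let $\mathcal A\subset\N$ be lacunary, and let $\mu$ satisfy \eqref{logdecay}
with $A>2$. Then for every $\varepsilon>0$ and $\mu$-almost all $x$,
$$D(x,N)=O\big(\Psi(N)^{2/3}(\log(\Psi(N)+2))^{2+\varepsilon}\big).$$
\end{thm}

\begin{thm}[Tan-Zhou, \cite{TZ24}]\label{TZ}
Let $\mathcal A$ be a real lacunary sequence, and let $\mu$ satisfy
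\eqref{logdecay} with $A>2$. Then for every $\varepsilon>0$ and $\mu$-almost
all $x$,
$$D(x,N)=O\big(\Psi(N)^{1/2}(\log(\Psi(N)+2))^{3/2+\varepsilon}\big).$$
\end{thm}

Pavlenkov-Zorin \cite{PZ24} treated integer sequences obeying a separation
condition, with logarithmic exponent $2+\varepsilon$, and a version for matrices
is given in \cite{TZ25}. These results rest on a variance estimate followed by a
quantitative Borel-Cantelli lemma of the type in \cite{P67}. For this reason their
error terms do not improve when $\widehat\mu$ decays faster.

\subsection{The optimal logarithmic exponent}
The true exponent of the logarithm turns out to be a step function of $A$. Set
$$\alpha(A):=\begin{cases}
3/2&\text{if }2<A<4,\\
1/(2\lfloor A/2\rfloor)&\text{if }A\ge4.
\end{cases}$$

\begin{thm}\label{power}
Let $A>2$ and $\gamma\in[0,1]$.

{\rm(1)} Let $\mathcal A$ be a real lacunary sequence, let
$\psi\colon\R\to(0,\frac12]$, and let $\mu$ satisfy \eqref{logdecay}. Then for
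every $\varepsilon>0$ and $\mu$-almost all $x$,
$$R(x,N)=2\Psi(N)+O\big(\Psi(N)^{1/2}(\log(\Psi(N)+2))^{\alpha(A)+\varepsilon}\big).$$

{\rm(2)} Let $q_n=b^n$ with an integer $b\ge32$. There are a probability measure
$\mu$ on $[0,1]$ satisfying \eqref{logdecay} and a non-increasing $\psi$ with
$\Psi(N)\to\infty$ such that
$$\limsup_{N\to\infty}\frac{|R(x,N)-2\Psi(N)|}{\Psi(N)^{1/2}(\log\Psi(N))^{\alpha(A)}}
=\infty\quad\text{for $\mu$-almost all }x.$$
\end{thm}

Thus the exponent falls from $\frac32$ to $\frac14$ at $A=4$, to $\frac16$ at
$A=6$, and so on. No finite $A$ yields the bound of the law of the iterated
logarithm.

\subsection{A criterion for general rates of decay}
By a \emph{decay function} we mean a continuous non-increasing function
$\varphi\colon[0,\infty)\to(0,1]$ with $\varphi(t)\ll\varphi(2t)$. The last
condition implies that $\varphi(t)\gg(1+t)^{-B}$ for some $B$. Let
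$\mathcal M(\varphi)$ be the set of probability measures $\mu$ on $[0,1]$ with
$|\widehat\mu(t)|\ll\varphi(|t|)$ for $t\in\R$.

\begin{de}
A non-decreasing function $g\colon(0,\infty)\to[1,\infty)$ is \emph{admissible
for $\varphi$} if, for every $\mu\in\mathcal M(\varphi)$, every real lacunary
$\mathcal A$, every $\gamma$ and every $\psi$,
$$D(x,N)=O\big(\Psi(N)^{1/2}g(\Psi(N))\big)\quad\text{for $\mu$-almost all }x.$$
\end{de}

Only the values of $g$ near infinity matter. Our main result describes all
admissible functions.

\begin{thm}\label{main}
Let $\varphi$ be a decay function such that
\begin{equation}\label{dini}
\int_1^\infty\varphi(t)\frac{\log t}{t}\dd t<\infty.
\end{equation}

{\rm(1)} If $\varphi(t)(\log t)^4$ is unbounded on $[1,\infty)$, then $g$ is
admissible for $\varphi$ if and only if
\begin{equation}\label{test1}
\sum_j\frac{j^2}{g(2^j)^2}<\infty.
\end{equation}
The necessity of \eqref{test1} does not require \eqref{dini}.

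{\rm(2)} Suppose that $\varphi(t)(\log t)^4$ is bounded on $[1,\infty)$. For large
$j$, let $m_j$ be the largest integer $m\le\log j$ such that
\begin{equation}\label{mj}
\varphi(t)\le\Big(\frac{2^j}{\log t}\Big)^{2m}\quad\text{for all }t>1.
\end{equation}
Then $g$ is admissible for $\varphi$ if and only if, for some $C>0$,
\begin{equation}\label{test2}
\sum_j\Big(\frac{m_j}{C\,g(2^j)^2}\Big)^{m_j}<\infty.
\end{equation}
\end{thm}

\begin{rem}\label{bounded}
The sequence $(m_j)$ is non-decreasing, and $m_j\ge2$ for large $j$. Suppose that
$m\ge2$ and that $\varphi(t)(\log t)^{2m}$ is bounded while
$\varphi(t)(\log t)^{2m+2}$ is not. Then $m_j=m$ for large $j$, and \eqref{test2}
reads $\sum_jg(2^j)^{-2m}<\infty$. In particular, at $A=4,6,8,\ldots$ the
hypothesis of Theorem \ref{power}(1) cannot be weakened by an unbounded factor,
however slowly it grows.
\end{rem}

\begin{cor}\label{LIL}
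Let $\varphi$ be any decay function. Then $g(u)=\sqrt{\log\log u}$ is admissible
for $\varphi$ if and only if there is $c>0$ such that
\begin{equation}\label{LILdecay}
\varphi(t)\le(\log t)^{-c\log\log\log t}\quad\text{for all large }t.
\end{equation}
\end{cor}

\begin{rem}
Corollary \ref{LIL} gives $R=2\Psi+O(\sqrt{\Psi\log\log\Psi})$ as $\Psi\to\infty$
for every measure with polynomial Fourier decay, Kaufman's measures included. This
order is best possible even for Lebesgue measure. For integer lacunary sequences
and polynomial decay, Technau-Zafeiropoulos \cite{TeZ18} proved a bounded law of
the iterated logarithm for the discrepancy, which gives an error
$O(\sqrt{N\log\log N})$. We do not determine the constant in such laws, nor the
admissible functions when \eqref{dini} fails.
\end{rem}

Roughly speaking, decay of order $A$ controls the moments of $D(x,N)$ up to order
$A$ and no further, and only the even moments bound its tails. Section \ref{upper}
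establishes the moment bounds. Section \ref{lower} shows that nothing more is
true, by embedding random walks with $k$-wise independent steps into $D(x,N)$ for
a measure whose Fourier decay has order almost $k+1$.

\section{Preliminaries}

Functions on $\T=\R/\Z$ are identified with $1$-periodic functions on $\R$. An
integral written without a measure is taken over $\T$ with respect to Lebesgue
measure.

\subsection{Selberg polynomials}
As in \cite{TZ24}, we approximate indicator functions by the extremal functions of
Beurling and Selberg.

\begin{lemma}[Selberg, see {\cite[Chapter 1]{M94}}]\label{selberg}
Let $X$ be the indicator function of a closed arc in $\T$, and let $H\in\N$. There
are real trigonometric polynomials $S^-\le X\le S^+$ of degree at most $H$ with
$\int|S^\pm-X|=1/(H+1)$.
\end{lemma}

If the arc has length $l$, it follows that for all $s\in\Z$,
\begin{equation}\label{selcoef}
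|\widehat{S^\pm}(s)-\widehat X(s)|\le\frac1{H+1},\qquad
|\widehat X(s)|\le\min\Big\{l,\frac1{\pi|s|}\Big\}.
\end{equation}

\subsection{A kernel with positive Fourier coefficients}
Let $\beta(x)=(1+|x|)^{-3/2}$. We have
$\beta(x)=\int_0^\infty\max\{a-|x|,0\}\beta''(a)\dd a$, and so
$$\widehat\beta(t)=\int_0^\infty\Big(\frac{\sin\pi at}{\pi t}\Big)^2\beta''(a)\dd a.$$
Thus $\widehat\beta$ is continuous, positive and $O(t^{-2})$, with
$\widehat\beta(0)=4$. For $0<v\le1$, Poisson summation gives
$$B_v(y):=\sum_{p\in\Z}\beta\Big(\frac{y+p}{v}\Big)
=\sum_{s\in\Z}v\widehat\beta(vs)e(sy).$$
The function $B_v$ is Lipschitz and has mean $4v$. Separating the term with the
smallest $|y+p|$ from the others, we obtain, with absolute constants,
\begin{equation}\label{Bv}
\Big(\frac{v}{v+\|y\|}\Big)^{3/2}\le B_v(y)\ll1,\qquad
|B_v'(y)|\ll\frac{v}{(v+\|y\|)^2}\quad(y\notin\Z).
\end{equation}

\subsection{A chaining inequality}
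Bounding a maximum through the smaller of two adjacent increments is a classical
device; see \cite[Section 10]{B99}. We use the following form.

\begin{lemma}\label{chain}
Let $P=2^p$ and let $T_0=0,T_1,\ldots,T_P$ be reals. For $0\le r<p$ put
$$\Gamma_r=\max_a\min\{|T_a-T_{a-2^r}|,\,|T_{a+2^r}-T_a|\},$$
where $a$ runs over the odd multiples of $2^r$ in $(0,P)$. Then
$$\max_a|T_a|\le\max_a|T_a-T_{a-1}|+2\sum_{r<p}\Gamma_r.$$
\end{lemma}

\begin{proof}
Let $U_r$ and $U_r'$ be the maxima of $|T_a-T_{a-2^r}|$ and of $|T_a|$ over the
multiples $a$ of $2^r$ in $(0,P]$. Then $U_{r+1}\le U_r+\Gamma_r$,
$U_r'\le U_{r+1}'+\Gamma_r$ and $U_p=U_p'$. Hence $U_0'\le U_0+2\sum_r\Gamma_r$.
\end{proof}

\section{Establishing the sufficiency in Theorem \ref{main}}\label{upper}

Fix $\varphi$ satisfying \eqref{dini}, $\mu\in\mathcal M(\varphi)$, $\mathcal A$,
$\gamma$ and $\psi$. In the lemmas of this section, $C$ and the implied constants
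depend only on $\varphi$, $\mu$, $K$ and $q_1$. In particular they do not depend
on the order $k$ of the moments.

\subsection{Estimation of moments for Lebesgue measure}

\begin{lemma}\label{leb}
Let $I\subset\N$ be finite and non-empty. Let $v_n\in(0,1]$, $n\in I$, satisfy
$v_{n'}\le K^{(n'-n)/2}v_n$ whenever $n<n'$. Put
$$V=\sum_{n\in I}v_n,\qquad G(x)=\sum_{n\in I}\big(B_{v_n}(q_nx)-4v_n\big).$$
If $J$ is an interval with $|J|\ge1/q_n$ for all $n\in I$, then for every
$k\in\N$,
$$\Big(\frac1{|J|}\int_J|G|^k\dd x\Big)^{1/k}\ll\sqrt{kV}+k.$$
\end{lemma}

\begin{proof}
Write
$$f_n(x)=B_{v_n}(q_nx)-4v_n,\qquad l_n=\frac{v_n}{q_n},\qquad
\rho_n(x)=\frac{v_n+\|q_nx\|}{q_n}\ge l_n.$$
Let $\E_j$ be the operator that averages over each of the $2^j$ equal subintervals
of $J$, which have length $h_j=2^{-j}|J|$. Put $d_{j,n}=\E_{j+1}f_n-\E_jf_n$ and
$d_j=\sum_nd_{j,n}$.

The function $f_n$ has period $1/q_n$ and mean zero, so
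$|\int_Qf_n\dd x|\le8l_n$ for every interval $Q$. This gives
$|d_{j,n}|\ll l_n/h_j$ and, by \eqref{gap}, $|\E_0G|\ll1$. Next, $\rho_n$ is
$1$-Lipschitz and $|f_n'|\ll l_n/\rho_n^2$ by \eqref{Bv}. Hence
$|d_{j,n}(x)|\ll h_jl_n/\rho_n(x)^2$ when $h_j\le\rho_n(x)/2$. The two bounds
combine to
$$|d_{j,n}|\ll\frac{l_n}{\rho_n}\min\Big\{\frac{h_j}{\rho_n},\frac{\rho_n}{h_j}\Big\}
\le\min\Big\{\frac{h_j}{l_n},\frac{l_n}{h_j}\Big\}.$$
Since $l_{n'}\le K^{-(n'-n)/2}l_n$ for $n<n'$, summing geometric series gives
$$\sum_n|d_{j,n}|^{1/2}\ll1,\qquad
\sum_j|d_{j,n}(x)|^{3/2}\ll\Big(\frac{l_n}{\rho_n(x)}\Big)^{3/2}\le B_{v_n}(q_nx).$$
By the Cauchy-Schwarz inequality, there is therefore a constant $C_1$ with
\begin{equation}\label{square}
\sum_jd_j^2\le\sum_j\Big(\sum_n|d_{j,n}|^{1/2}\Big)\Big(\sum_n|d_{j,n}|^{3/2}\Big)
\le C_1(G+4V).
\end{equation}

We now use the exponential inequality for dyadic martingales, as in \cite{CWW85}.
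On the two halves of a subinterval of length $h_j$, the function $d_j$ takes
opposite constant values. As $\cosh y\le\exp(y^2/2)$, induction on $r$ shows that
$$\E_0\exp\Big(\sigma(\E_rG-\E_0G)-\frac{\sigma^2}2\sum_{j<r}d_j^2\Big)\le1
\qquad(\sigma\in\R).$$
Inserting \eqref{square} and letting $r\to\infty$, we get
$$\E_0\exp\big((\sigma-C_1\sigma^2/2)G\big)\le\exp(2C_1\sigma^2V+\sigma\E_0G).$$
Every $\tau$ with $|\tau|\le1/(2C_1)$ equals $\sigma-C_1\sigma^2/2$ for some
$\sigma$ with $|\sigma|\le2|\tau|$. So $\E_0\exp(\tau G)\ll\exp(8C_1\tau^2V)$ for
these $\tau$. Finally, take $\tau=\min\{1/(2C_1),\sqrt{k/V}\}$ in the inequality
$|G|^k\le(k/\tau)^k(\exp(\tau G)+\exp(-\tau G))$.
\end{proof}

\subsection{Estimation of mixed moments for $\mu$}
Let $M=2^\ell$ with $\ell$ a large integer, and let $N$ satisfy $\Psi(N)\le M$.
For $n\le N$ and $I\subset\{1,\ldots,N\}$ put
$$w_n=\max_{n\le r\le N}K^{(n-r)/2}\max\Big\{\psi(q_r),\frac1N\Big\},\qquad
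W(I)=\sum_{n\in I}w_n.$$
Then $\psi(q_n)\le w_n\le1$, $w_{n+1}\le K^{1/2}w_n$ and $\sum_{n\le N}w_n\ll M$.

Let $X_n$ be the indicator function of the arc $\|y-\gamma\|\le\psi(q_n)$. Let
$S_n^\pm$ be the polynomials given by Lemma \ref{selberg} for $X_n$ and
$H=\lfloor M/w_n\rfloor$, and set
$$F_I^\pm(x)=\sum_{n\in I}\sum_{s\ne0}\widehat{S_n^\pm}(s)e(sq_nx).$$
The mean of $S_n^\pm$ differs from $2\psi(q_n)$ by at most $w_n/M$. Therefore
\begin{equation}\label{sandwich}
F_I^-(x)-C\le\sum_{n\in I}\big(X_n(q_nx)-2\psi(q_n)\big)\le F_I^+(x)+C.
\end{equation}
The measure $\mu$ will enter only through the numbers
$$\delta_0=1,\qquad\delta_j=\sup\{|\widehat\mu(t)|\colon|t|\ge q_{2^{j-1}}\}
\quad(j\ge1).$$

\begin{lemma}\label{transfer}
For any $I_1,\ldots,I_k\subset\{1,\ldots,N\}$ and any choice of the $k$ signs,
$$\Big|\int\prod_{i=1}^kF_{I_i}^\pm\dd\mu\Big|\le C^k\sum_{j\ge0}\delta_j
\prod_{i=1}^k\Big(\ell\cdot\sharp(I_i\cap[1,2^j])+\sqrt{kW(I_i)}+k\ell\Big).$$
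\end{lemma}

\begin{proof}
We follow the majorant principle (see \cite[Chapter 7]{M94}) and pass to series
with positive coefficients. Let $0<|s|\le M/w_n$. By \eqref{selcoef},
$|\widehat{S_n^\pm}(s)|\le3\min\{w_n,1/|s|\}$. The least $r\ge0$ with
$2^{-r}w_n|s|\le1$ satisfies $r\le\ell$ and
$2^{-r}w_n\ge\frac12\min\{w_n,1/|s|\}$. With $C_2=6/\min_{[-1,1]}\widehat\beta$ we
thus have, for all $s\ne0$,
$$|\widehat{S_n^\pm}(s)|\le a_n(s):=C_2\sum_{r=0}^{\ell}2^{-r}w_n
\widehat\beta(2^{-r}w_ns).$$
Define the real function
$$G_I(x)=\sum_{n\in I}\sum_{s\ne0}a_n(s)e(sq_nx)
=C_2\sum_{r=0}^\ell\sum_{n\in I}\big(B_{2^{-r}w_n}(q_nx)-4\cdot2^{-r}w_n\big).$$

For $j\ge0$ write $T=q_{2^j}$, and let $\lambda_j$ be the probability measure on
$\R$ with density $2T(\sin(2\pi Tx)/(2\pi Tx))^2$. Its Fourier transform
$\max\{1-|t|/(2T),0\}$ is non-negative, and is at least $\frac12$ on $[-T,T]$.
Looking at the least $j$ with $|t|\le q_{2^j}$, we see that
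$$|\widehat\mu(t)|\le2\sum_{j\ge0}\delta_j\widehat{\lambda_j}(t)\qquad(t\in\R).$$
Expanding the product and then applying H\"older's inequality, we obtain
$$\Big|\int\prod_iF_{I_i}^\pm\dd\mu\Big|
\le2\sum_j\delta_j\int\prod_iG_{I_i}\dd\lambda_j
\le2\sum_j\delta_j\prod_i\|G_{I_i}\|_{L^k(\lambda_j)}.$$

It remains to bound $\|G_I\|_{L^k(\lambda_j)}$. By \eqref{Bv}, each $n\le2^j$
contributes $O(\ell)$. For the indices $n>2^j$, note that on
$J=[p/T,(p+1)/T]$, $p\in\Z$, the density of $\lambda_j$ is $O(T/(1+p^2))$. We
apply Lemma \ref{leb} on each such $J$ with $v_n=2^{-r}w_n$. These indices then
contribute
$$\ll\sum_{r=0}^\ell\big(\sqrt{k2^{-r}W(I)}+k\big)\ll\sqrt{kW(I)}+k\ell.$$
The lemma follows.
\end{proof}

\subsection{Estimation of the maximal error}
Put
$$D_M^\ast(x)=\sup\{|D(x,N)|\colon\Psi(N)\le M\}.$$
When $\varphi(t)\asymp(\log t)^{-k}$, the bound of Lemma \ref{transfer} for the
$k$-th moment of a single $F_I^\pm$ grows with $N$. We avoid this loss by using
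only products over two disjoint ranges of indices.

\begin{lemma}\label{maximal}
Let $M=2^\ell$ be large and $u\ge1$.

{\rm(1)} We have $\mu(D_M^\ast>u\sqrt M)\ll\ell^2u^{-2}$.

{\rm(2)} If $\varphi(t)(\log t)^4$ is bounded on $[1,\infty)$ and
$m=m_{\lfloor\ell/64\rfloor}$, then
$$\mu(D_M^\ast>u\sqrt M)\le\Big(\frac{Cm}{u^2}\Big)^m+\frac{C}{u^3M^{1/4}}.$$
\end{lemma}

\begin{proof}
By monotone convergence, it is enough to prove the same bounds for
$\max_{n\le N}|D(x,n)|$, uniformly in $N$ with $\Psi(N)\le M$.

Put $\Delta=M^{1/8}$. Split $\{1,\ldots,N\}$ into consecutive blocks, closing a
block as soon as its weight $W$ reaches $\Delta$. After adding empty blocks at the
end, we have blocks $I_1,\ldots,I_P$ with
$$P=2^p,\qquad W(I_a)\le2\Delta,\qquad P\Delta\ll M.$$
Let $T_a^\pm=F^\pm_{I_1\cup\cdots\cup I_a}$. Since $R(x,n)$ is non-decreasing in
$n$, \eqref{sandwich} yields
$$\max_{n\le N}|D(x,n)|\le\max_\pm\max_a|T_a^\pm(x)|+O(\Delta).$$
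So we may fix a sign, omit it from the notation, and estimate the measure of the
set where $\max_a|T_a|>\frac12u\sqrt M$. By \eqref{gap} there is $c>0$ such that
\begin{equation}\label{delta}
\delta_j\ll\varphi(\exp(c2^j))\qquad(j\ge0).
\end{equation}

(1) By \eqref{dini} and \eqref{delta}, $\sum_j4^j\delta_j<\infty$. If $I$ is a
union of $2^r$ blocks, Lemma \ref{transfer} therefore gives
$\int F_I^2\dd\mu\ll\ell^2+2^r\Delta\ll2^r\Delta$. Each $T_a$ is a sum of at most
$p+1$ of the increments $T_{i2^r}-T_{(i-1)2^r}$. As in the Rademacher-Menshov
inequality,
$$\int\max_aT_a^2\dd\mu\le(p+1)\sum_{r=0}^p\sum_{i=1}^{P/2^r}
\int(T_{i2^r}-T_{(i-1)2^r})^2\dd\mu\ll\ell^2M.$$
Markov's inequality proves (1).

(2) Let $k=2m\ge4$ and $\Lambda=2^{\lfloor\ell/64\rfloor}$. From \eqref{mj} and
\eqref{delta},
\begin{equation}\label{delta2}
\delta_j\ll16^{-j},\qquad\delta_j\le(C\Lambda2^{-j})^k\qquad(j\ge0).
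\end{equation}
As $k\le2\log\ell$ and $M$ is large, we have $k\ell\le\sqrt\Delta$ and
$\ell\Lambda^2\le\sqrt\Delta$. We bound the two terms in Lemma \ref{chain}
separately.

\smallskip
\noindent\textsc{Step 1: adjacent increments.}
Let $I$ be a union of $2^r$ consecutive blocks and $I'$ the union of the next
$2^r$ blocks. We may suppose both non-empty. Put $n=\max I$ and
$U=\sqrt{k2^r\Delta}$. We have $\sharp(I\cap[1,2^j])\le\min\{2^j,n\}$, and $I'$
does not meet $[1,2^j]$ unless $2^j>n$. By Lemma \ref{transfer} and
\eqref{delta2},
\begin{align*}
\int F_I^2F_{I'}^{k-2}\dd\mu
&\le C^k\sum_j\delta_jU^2\min\{2^j,n\}^2
\Big(U^{k-2}+(\ell2^j)^{k-2}\mathbf 1_{2^j>n}\Big)\\
&\le C^kU^k\sum_j4^j\delta_j+C^kU^2\ell^{k-2}\Lambda^k\sum_{2^j>n}\frac{n^2}{4^j}
\le(CU)^k.
\end{align*}
In the last step we used $\ell^{k-2}\Lambda^k\le(\ell\Lambda^2)^{k-2}\le U^{k-2}$.
Since $k$ is even, the integrand is at least $\min\{|F_I|,|F_{I'}|\}^k$. Hence
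$$\Big\|\sum_{r<p}\Gamma_r\Big\|_{L^k(\mu)}
\ll\sum_{r<p}\Big(\frac P{2^r}\Big)^{1/k}\sqrt{k2^r\Delta}
\le\sqrt{kP\Delta}\sum_{r<p}\Big(\frac{2^r}P\Big)^{1/4}\ll\sqrt{kM}.$$
It follows that $\mu(2\sum_r\Gamma_r>\frac14u\sqrt M)\le(Cm/u^2)^m$.

\smallskip
\noindent\textsc{Step 2: single blocks.}
Let $Y$ be either $F_{I_a}^+$ or $F_{I_a}^+-F_{I_a}^-$. By \eqref{sandwich},
$Y\ge-C\Delta$, so that $|Y|^3\le Y^3+O(\Delta^3)$. Lemma \ref{transfer} with
three factors, together with $\delta_j\ll16^{-j}$, gives
$|\int Y^3\dd\mu|\ll\Delta^{3/2}$. Thus $\int|F_{I_a}^\pm|^3\dd\mu\ll\Delta^3$ for
both signs, and
$$\mu\Big(\max_a|T_a-T_{a-1}|>\tfrac14u\sqrt M\Big)
\ll\frac{P\Delta^3}{u^3M^{3/2}}\ll\frac1{u^3M^{1/4}}.$$
Now (2) follows from Lemma \ref{chain}.
\end{proof}

\subsection{Conclusion}
If $\Psi$ is bounded, fix a large $M\ge\sup\Psi$ and let $u\to\infty$ in Lemma
\ref{maximal}(1). This shows that $D(x,N)$ is bounded for $\mu$-almost all $x$, as
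required.

Now suppose that $\Psi(N)\to\infty$. Under \eqref{test1}, put
$u_\ell=g(2^{\ell-1})$. Under \eqref{test2}, put
$u_\ell=C'g(2^{\lfloor\ell/64\rfloor})$ with $C'$ large. In either case, Lemma
\ref{maximal} gives
$$\sum_\ell\mu\big(D^\ast_{2^\ell}>u_\ell2^{\ell/2}\big)<\infty.$$
By the Borel-Cantelli lemma, for $\mu$-almost all $x$, all large $\ell$ and all $N$
with $2^{\ell-1}<\Psi(N)\le2^\ell$,
$$|D(x,N)|\le u_\ell2^{\ell/2}\ll\Psi(N)^{1/2}g(\Psi(N)).$$
Hence $g$ is admissible.

\section{Proof of the necessity in Theorem \ref{main}}\label{lower}

\subsection{Balanced random vectors}
Call a random vector $\omega\in[-1,1]^M$ \emph{$k$-balanced} if
$\E\prod_{i\in\mathcal S}\omega_i=0$ for every set $\mathcal S$ of indices with
$1\le\sharp\mathcal S\le k$. For vectors of signs, this is $k$-wise independence
with uniform marginals. The zero vector is $k$-balanced for every $k$. Write
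$$\omega^\ast=\max_{1\le r\le M}(\omega_1+\cdots+\omega_r).$$

It is known that limited independence allows large deviations. Bun-Steinke
\cite{BS14} showed that the moment bound for the tail of a $k$-wise independent sum
is essentially tight. Narayanan \cite{N18} constructed a $3$-wise independent walk
that reaches distance $\gg\sqrt M\log M$ with probability $\gg1$. We need versions
of both facts with the precise dependence on the level, and we prove them directly.

\begin{lemma}\label{walk1}
Let $m,M\in\N$ and $2\sqrt m\le y\le\frac12\sqrt M$. There is a $(2m+1)$-balanced
$\omega\in[-1,1]^M$ with
$$\PP(\omega^\ast\ge y\sqrt M)\ge\frac14\Big(\frac m{100y^2}\Big)^m.$$
\end{lemma}

\begin{proof}
Put $t=2y$ and $p=(m/(25t^2))^m$. For $z\in\mathbb C$ and $\sigma\in\{\pm1\}^M$ let
$$\Pi_z(\sigma)=\prod_{i=1}^M\Big(1+\frac{z\sigma_i}{\sqrt M}\Big).$$
The average of $\Pi_z(\sigma)\prod_{i\in\mathcal S}\sigma_i$ over $\{\pm1\}^M$ is
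$(z/\sqrt M)^{\sharp\mathcal S}$. At the imaginary nodes
$z_l=\mathrm{i}l/\sqrt m$, $-m\le l\le m$, we have $|\Pi_{z_l}|\le e^{m/2}$.
Lagrange interpolation gives $t^d=\sum_lc_lz_l^d$ for $0\le d\le2m$, where
$c_l=\prod_{l'\ne l}(t-z_{l'})/(z_l-z_{l'})$. Moreover,
$$\sum_l|c_l|\le\sum_l\frac{(2t^2m)^m}{(m+l)!\,(m-l)!}=\frac{(8t^2m)^m}{(2m)!}
\le\Big(\frac{2e^2t^2}m\Big)^m.$$
Since $2e^{5/2}<25$, it follows that
$$\rho:=1+p\,\Pi_t-p\operatorname{Re}\sum_lc_l\Pi_{z_l}\ge p\,\Pi_t\ge0.$$
By the choice of the $c_l$, $\rho$ is the density of a $2m$-balanced vector
$\sigma$ with respect to the uniform measure on $\{\pm1\}^M$.

Under the density $\Pi_t$, the sum $\sum_i\sigma_i$ has mean $2y\sqrt M$ and
variance at most $M$. It is therefore at least $y\sqrt M$ with probability at least
$\frac12$. Under $\rho$ this event has probability at least $p/2$. Let $\omega$ be
$\sigma$ times an independent uniform sign, which removes all moments of odd order.
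\end{proof}

The next proof combines Menshov's use of the Hilbert matrix \cite{Me23} with the
sine transform from Krivine's work on Grothendieck's inequality \cite{Kr79}.

\begin{lemma}\label{walk2}
Let $j$ be large, $M=2^j$ and $j\le y\le j^2$. There is a $3$-balanced
$\omega\in[-1,1]^M$ with $\PP(\omega^\ast\ge y\sqrt M)\gg j^2/y^2$.
\end{lemma}

\begin{proof}
Put $t=16y/j$, $L=2^{\lfloor j/8\rfloor}$ and $a(i)=\lceil iL/M\rceil$. Choose $r$
uniformly from $\{1,\ldots,L\}$ and set
$$\sigma_i=\frac{tL}{\sqrt M}\cdot\frac1{r-a(i)+\frac12}\in[-1,1]
\qquad(1\le i\le M).$$
If $r>L/2$, then $\sum_{i\le rM/L}\sigma_i\ge t\sqrt M\log r\ge y\sqrt M$.

The matrix $(1/(r-a+\frac12))_{r,a\le L}$ has operator norm at most $\pi$, because
$\sum_ne(nx)/(n+\frac12)$ is the Fourier series of a function of modulus $\pi$. So
for $\xi\in\R^M$,
$$\E\langle\sigma,\xi\rangle^2\le\frac{\pi^2t^2L}M\sum_{a=1}^L
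\Big(\sum_{a(i)=a}\xi_i\Big)^2\le\pi^2t^2|\xi|^2.$$
Let $\theta=1/(20t^2)$, and let $\Theta$ be the matrix with zero diagonal and
off-diagonal entries $\frac\pi2\theta\,\E\sigma_i\sigma_{i'}$. It is a difference of
two positive semidefinite matrices of norm at most $\pi^3/40$, so
$\|\Theta\|\le\pi^3/40$. The operator norm is submultiplicative for entrywise
products. Hence the matrix $\sin[\Theta]:=(\sin\Theta_{ii'})$ has norm at most
$\sinh(\pi^3/40)<1$.

There is thus a centred Gaussian vector with covariance
$\mathrm{Id}-\sin[\Theta]$. Its vector of signs $\sigma'$ satisfies
$$\E\sigma_i'\sigma_{i'}'=\frac2\pi\arcsin(-\sin\Theta_{ii'})
=-\theta\,\E\sigma_i\sigma_{i'}\qquad(i\ne i').$$
Take $\sigma$ with probability $\theta/(1+\theta)$ and $\sigma'$ otherwise, and
multiply by an independent uniform sign. The resulting vector $\omega$ is
$3$-balanced, and $\PP(\omega^\ast\ge y\sqrt M)\ge\theta/8$.
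\end{proof}

\subsection{The building block}
Fix $\gamma$ and an integer $b\ge32$. For $H\in\N$, let $X$ be the indicator
function of the arc $\|y-\gamma\|\le1/(4H)$, and put
$$Z(y)=\sum_{0\le r<H}X(b^ry),\qquad\text{so that }\int Z=\frac12.$$
We look for a bounded function which correlates with $Z$ although all its Fourier
coefficients are small.

\begin{lemma}\label{block}
For every sufficiently large multiple $H$ of $8b$, there are real trigonometric
polynomials $\eta=\eta_H$ and $\zeta=\zeta_H$ of degree less than $b^H/4$ such that

{\rm(1)} $|\eta|\le1$, $\int\eta=0$ and $|\widehat\eta(s)|\le2/H$ for all $s$;

{\rm(2)} $\zeta\le Z$, $\int\zeta\ge\frac12-2H^{-1/2}$ and $\int\zeta^2\le9$;

{\rm(3)} $\int\zeta\eta\ge1/100$.
\end{lemma}

\begin{proof}
The average of $X$ over a coset of $b^{-d}\Z/\Z$ is within $b^{-d}$ of $1/(2H)$. So
for $d\ge0$ and any integrable $f$ of period $b^{-d}$,
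\begin{equation}\label{average}
\Big|\int Xf-\frac1{2H}\int f\Big|\le b^{-d}\int|f|.
\end{equation}

(1) The normalized Fej\'er kernel $\kappa(y)=(\sin(\pi Hy)/(H\sin\pi y))^2$ has
degree $H-1$ and mean $1/H$, and $\sum_{0\le a<H}\kappa(y+a/H)=1$. Put
$$u(y)=\kappa(y-\gamma)-\kappa(y-\gamma+1/b),\qquad
v(y)=\kappa(y-\gamma)+\kappa(y-\gamma+1/b).$$
Then $|u|\le v\le1$, $\int v=2/H$, and $\widehat u(s)=0$ whenever $b\mid s$. Define
$$V_r(y)=\prod_{r<r'<H/8}\big(1-v(b^{r'}y)\big),\qquad u_r(y)=u(b^ry)V_r(y),\qquad
\eta=\sum_{0\le r<H/8}u_r.$$
The degree of $\eta$ is at most $Hb^{H/8}$. Since $|u_r|\le V_r-V_{r-1}$, we have
$|\eta|\le1$. Every frequency of $u_r$ is divisible by $b^r$ but not by $b^{r+1}$.
So the $u_r$ have mean zero and disjoint spectra, and
$|\widehat\eta(s)|\le\max_r\int|u_r|\le2/H$.

(2) Let $S^-$ be the minorant of $X$ of degree at most $H^2$ from Lemma
\ref{selberg}, and put
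$$\zeta(y)=\sum_{0\le r<H-\sqrt H}S^-(b^ry).$$
Its degree is at most $H^2b^{H-\sqrt H}$. Clearly $\zeta\le Z$ and
$\int(Z-\zeta)\le2H^{-1/2}$. By \eqref{average},
$$\int Z^2\le\sum_{0\le r,r'<H}\frac1{2H}\Big(\frac1{2H}+b^{-|r-r'|}\Big)\le1.$$
Parseval's identity and \eqref{selcoef} give $\|X-S^-\|_2\le2/H$. Therefore
$\|\zeta\|_2\le\|Z\|_2+2\le3$.

(3) Fix $r<H/8$ and consider $\int u_r(y)X(b^{r'}y)\dd y$. For $r'>r$ it vanishes,
by the description of the spectrum of $u_r$. For $r'<r$, substituting $z=b^{r'}y$
and using \eqref{average} shows that its modulus is at most $2b^{r'-r}/H$. Now let
$r'=r$. Where $X=1$, we have $\kappa(y-\gamma)\ge8/\pi^2$, and so
$u\ge16/\pi^2-1>\frac35$. By \eqref{average}, the integral is at least
$$\frac35\int X(z)\Big(1-\sum_{1\le d<H/8}v(b^dz)\Big)\dd z
\ge\frac3{5H}\Big(\frac12-\frac18-\frac2{b-1}\Big).$$
Summing over $r'$ and $r$, and recalling that $b\ge32$, we get
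$$\int Z\eta\ge\frac18\Big(\frac35\Big(\frac38-\frac2{31}\Big)-\frac2{31}\Big)>0.015.$$
Since $|\int(Z-\zeta)\eta|\le2H^{-1/2}$, this proves (3).
\end{proof}

\subsection{Construction of the measure}
Our measure is an average of Riesz products. For an earlier construction of
measures with Fourier decay for which a metric law about digits fails, see Lyons
\cite{L86}.

\begin{prop}\label{embed}
Let $\varphi$ be a decay function, let $g\ge1$ be non-decreasing, and let
$\mathcal J\subset\N$ be infinite. For $j\in\mathcal J$, let
$\omega^{(j)}\in[-1,1]^{2^j}$ be $k_j$-balanced, and let $t_j>1$ and $y_j$ be reals.
Assume that

{\rm(a)} $(t_j)$ is non-decreasing and $\varphi(t_j)>(2^{8j}/\log t_j)^{k_j+1}$;

{\rm(b)} $y_j/g(2^j)\to\infty$ and
$\sum_{j\in\mathcal J}\PP\big((\omega^{(j)})^\ast\ge y_j2^{j/2}\big)=\infty$.

\noindent Then, for $q_n=b^n$, there are $\mu\in\mathcal M(\varphi)$ and $\psi$ such
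that $\Psi(N)\to\infty$ and
\begin{equation}\label{fail}
\limsup_{N\to\infty}\frac{|D(x,N)|}{\Psi(N)^{1/2}g(\Psi(N))}=\infty
\end{equation}
for $\mu$-almost all $x$. If $\mathcal J$ contains all large integers and
$t_{j+1}\ge t_j^4$, then $\psi$ can be taken non-increasing.
\end{prop}

\begin{proof}
\textsc{Step 1: the function $\psi$.}
Let $H_\ast$ be a multiple of $8b$ from which on Lemma \ref{block} applies. Remove
from $\mathcal J$ all $j<j_0$, where $j_0$ is large. For $j\in\mathcal J$, let $H_j$
be the largest multiple of $8b$ not exceeding $4^{-j}\log t_j$. For the other
$j\ge0$, put $H_j=16^jH_\ast$ and $\omega^{(j)}=0$. By (a), $\log t_j>2^{8j}$. So
for $j\in\mathcal J$ we have $H_j\ge\frac124^{-j}\log t_j\ge16^jH_\ast$, and
\begin{equation}\label{small}
(2/H_j)^{k_j+1}\le\varphi(t_j).
\end{equation}

Call the range $2^j\le i<2^{j+1}$ the $j$-th \emph{stage}, and put $h_i=H_j$ there.
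Let $n_1=1$ and $n_{i+1}=n_i+h_i$. For $j\in\mathcal J$, the monotonicity of $(t_j)$
gives
\begin{equation}\label{length}
n_{2^{j+1}}=1+\sum_{j'\le j}2^{j'}H_{j'}\le2\cdot32^jH_\ast+2^{1-j_0}\log t_j
\le\frac{\log t_j}{\log b}.
\end{equation}
Define $\psi(b^n)=1/(4h_i)$ for $n_i\le n<n_{i+1}$, and extend $\psi$ to $\R$ as a
step function. Then $\Psi(n_{i+1}-1)=i/4$. Under the last assumption of the
proposition, $(H_j)$ is non-decreasing, so $\psi$ is non-increasing.

\smallskip
\noindent\textsc{Step 2: Riesz products.}
Take the vectors $\omega^{(j)}$ independent, and concatenate them into
$\omega=(\omega_i)_{i\ge1}$, with $\omega^{(j)}$ occupying the $j$-th stage. Put
$$\eta^{(i)}(x)=\eta_{h_i}(b^{n_i}x),\qquad\zeta^{(i)}(x)=\zeta_{h_i}(b^{n_i}x).$$
A finite sum $\sum_is_ib^{n_i}$ with integers $|s_i|<b^{h_i}$ vanishes only if all
$s_i$ do, since the first non-zero $s_i$ would be divisible by $b^{h_i}$. Hence
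\begin{equation}\label{product}
\int\prod_iQ_i(b^{n_i}x)\dd x=\prod_i\int Q_i
\end{equation}
for finitely many trigonometric polynomials $Q_i$ with $\deg Q_i<b^{h_i}$. It also
follows that an integer has at most one representation $\sum_is_ib^{n_i}$ with
$|s_i|<b^{h_i}/4$. Consequently the probability measures
$\prod_{i\le r}(1+\omega_i\eta^{(i)}(x))\dd x$ on $\T$ converge weakly, as
$r\to\infty$, to a measure $\nu_\omega$. At integers having such a representation,
\begin{equation}\label{coef}
\widehat{\nu_\omega}\Big(\sum_is_ib^{n_i}\Big)
=\prod_{i\colon s_i\ne0}\omega_i\widehat{\eta_{h_i}}(s_i),
\end{equation}
and $\widehat{\nu_\omega}$ vanishes at all other integers. The map
$\omega\mapsto\nu_\omega$ is weakly continuous, so we may define
$\nu=\E\nu_\omega$.

\smallskip
\noindent\textsc{Step 3: Fourier decay.}
Let $\xi=\sum_is_ib^{n_i}\ne0$ satisfy $\widehat\nu(\xi)\ne0$, and let $j$ be the
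stage of the last non-zero $s_i$. Take expectations in \eqref{coef}. As the stages
are independent, we must have $j\in\mathcal J$, and at least $k_j+1$ of the $s_i$ in
this stage are non-zero. Also $|\xi|\le b^{n_{2^{j+1}}}\le t_j$ by \eqref{length}.
Lemma \ref{block}(1) and \eqref{small} now give
$$|\widehat\nu(\xi)|\le(2/H_j)^{k_j+1}\le\varphi(t_j)\le\varphi(|\xi|).$$

We pass to real frequencies by a smooth cut-off. Since $\widehat\nu(1)=0$, the
measure $\nu$ is not the point mass at $0$. Choose a smooth $\chi\ge0$ with compact
support in $(0,1)$ and $\int\chi\dd\nu=1$, and let $\dd\mu=\chi\dd\nu$. For $t\in\R$
and any $B>0$,
$$|\widehat\mu(t)|=\Big|\sum_{\xi\in\Z}\widehat\nu(\xi)\widehat\chi(t-\xi)\Big|
\ll_B\varphi(|t|/2)+(1+|t|)^{-B}.$$
Thus $\mu\in\mathcal M(\varphi)$.

\smallskip
\noindent\textsc{Step 4: large errors.}
By (b) and the second Borel-Cantelli lemma, for almost every $\omega$ there are
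infinitely many $j\in\mathcal J$ such that
$\sum_{i=2^j}^{r_j}\omega_i\ge y_j2^{j/2}$ for some $r_j$ in the $j$-th stage. Fix
such an $\omega$, and for these $j$ put
$$Y_j=\sum_{i=2^j}^{r_j}\Big(\zeta^{(i)}-\frac12\Big).$$
By \eqref{product}, the $\zeta^{(i)}$ are uncorrelated with respect to $\nu_\omega$,
and for $i$ in the $j$-th stage,
$$\int\zeta^{(i)}\dd\nu_\omega=\int\zeta_{H_j}+\omega_i\int\zeta_{H_j}\eta_{H_j},
\qquad\int(\zeta^{(i)})^2\dd\nu_\omega\le2\int\zeta_{H_j}^2.$$
By Lemma \ref{block}, $Y_j$ has mean at least $y_j2^{j/2}/100-2$ and variance at most
$18\cdot2^j$. As $y_j\to\infty$, Chebyshev's inequality shows that
$\nu_\omega(Y_j\ge y_j2^{j/2}/200)\to1$. So $\nu_\omega$-almost every $x$ lies in
infinitely many of these events. Since $\zeta\le Z$, we have
$$Y_j(x)\le D(x,n_{r_j+1}-1)-D(x,n_{2^j}-1).$$
Hence on the $j$-th event, $|D(x,N)|\ge y_j2^{j/2}/400$ for some $N\ge2^j-1$ with
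$\Psi(N)\le2^j$. By (b), \eqref{fail} holds $\nu_\omega$-almost everywhere. The set
of $x$ satisfying \eqref{fail} is a Borel set which does not depend on $\omega$. It
therefore has full measure for $\nu$, and so for $\mu$.
\end{proof}

\subsection{Conclusion}

\noindent\textsc{Case 1:} \emph{$\varphi(t)(\log t)^4$ is unbounded and
\eqref{test1} fails.}
Choose $y_j$ with $y_j/g(2^j)\to\infty$ so slowly that $\sum_jj^2/y_j^2=\infty$. The
series still diverges if $y_j$ is replaced by $\max\{y_j,j\}$, so we may assume
$y_j\ge j$. The terms with $y_j>j^2$ have a finite sum, and for them we put
$\omega^{(j)}=0$. For the other large $j$ we take $\omega^{(j)}$ from Lemma
\ref{walk2}. With $k_j=3$, condition (a) can be met because $\varphi(t)(\log t)^4$ is
unbounded. By Proposition \ref{embed}, $g$ is not admissible.

\medskip
\noindent\textsc{Case 2:} \emph{$\varphi(t)(\log t)^4$ is bounded and \eqref{test2}
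fails for every $C$.}

\smallskip
\textsc{Case 2-1:} $\liminf_jg(2^j)^2/\log j=0$.
Let $q_n=2^n$ and $\gamma=\psi=\frac14$. Under Lebesgue measure, $2D(x,N)$ is a
simple random walk. By the Kolmogorov-Erd\H{o}s test \cite{E42}, for non-decreasing
$h\ge1$ such a walk almost surely exceeds $h(N)\sqrt N$ infinitely often if
$$\sum_N\frac{h(N)}N\exp(-h(N)^2/2)=\infty.$$
For $h=Cg$ with $C\ge1$, the sum over $N\le2^j$ is $\gg j\exp(-C^2g(2^j)^2/2)$, which
is unbounded. Thus \eqref{fail} holds Lebesgue almost everywhere. Any probability
measure with a smooth density of compact support in $(0,1)$ lies in
$\mathcal M(\varphi)$, so $g$ is not admissible.

\smallskip
\textsc{Case 2-2:} $g(2^j)^2\gg\log j$.
Choose $C_i\to\infty$ so slowly that, with $z_i=C_ig(2^i)$,
$$\sum_ip_i=\infty,\qquad\text{where }p_i=\Big(\frac{m_i}{100z_i^2}\Big)^{m_i}.$$
Note that $z_i^2/m_i\to\infty$. For large $i$, we have $p_i\le i^{-2}$ if
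$m_i=\lfloor\log i\rfloor$, and $p_i\le i^{-2}\log i$ if $z_i>i$. Discard these
indices. The remaining ones still give a divergent sum in some residue class
$a\in\{0,\ldots,7\}$ modulo $8$. Let $\mathcal J$ be the set of large $j$ for which
$8j+a$ remains, and put
$$k_j=2m_{8j+a}+1,\qquad y_j=z_{8j+a}.$$
Lemma \ref{walk1} supplies $k_j$-balanced vectors satisfying (b).

It remains to verify (a). Let $\Phi_j(t)=\varphi(t)^{1/(k_j+1)}\log t$ for $t\ge1$.
By the maximality of $m_{8j+a}$, we have $\sup\Phi_j>2^{8j}$ for $j\in\mathcal J$. If
$(m_i)$ is bounded, then $\Phi_j$ is eventually independent of $j$, hence unbounded,
and $t_j$ can be chosen increasing. If $m_i\to\infty$, then $\varphi$ decays faster
than every power of $\log t$, so each $\Phi_j$ tends to $0$ at infinity. In this case
let $t_j$ be the largest point at which $\Phi_j$ attains its maximum. For $j<j'$ the
ratio $\Phi_{j'}/\Phi_j$ is non-decreasing on $(1,\infty)$, and so $t_j\le t_{j'}$.

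Thus (a) holds, and $g$ is not admissible by Proposition \ref{embed}. This completes
the proof of Theorem \ref{main}.

\section{Proofs of Theorem \ref{power} and Corollary \ref{LIL}}

\subsection{Proof of Theorem \ref{power}}
Take $\varphi(t)=(\log(e+t))^{-A}$, which satisfies \eqref{dini}. Part (1) follows
from Theorem \ref{main} and Remark \ref{bounded}.

For part (2), let $m=\lfloor A/2\rfloor$, $k_j=2m+1$ and
$g(u)=(\log(e+u))^{\alpha(A)}$. Let $\mathcal J$ consist of all large integers. Since
$A<2m+2$, condition (a) of Proposition \ref{embed} can be met with
$t_{j+1}\ge t_j^4$. If $m=1$, use Lemma \ref{walk2} with $y_j=j^{3/2}(\log j)^{1/2}$.
If $m\ge2$, use Lemma \ref{walk1} with $y_j=(j\log j)^{1/(2m)}$. In both cases the
probabilities in (b) are $\gg1/(j\log j)$, and Proposition \ref{embed} gives the
result.

\subsection{Proof of Corollary \ref{LIL}}
If $\varphi(t)(\log t)^4$ is unbounded, then \eqref{LILdecay} fails, and $g$ is not
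admissible by Theorem \ref{main}(1). Otherwise \eqref{dini} holds. We show that
\eqref{test2} and \eqref{LILdecay} are then both equivalent to $m_j\gg\log j$.

If $m_j\ge c\log j$ and $C\ge2$, the terms of \eqref{test2} are eventually at most
$(2/C)^{c\log j}$. So the series converges for large $C$. Conversely, suppose that
$\liminf_jm_j/\log j=0$. Fix $C$, take $\varepsilon>0$ small in terms of $C$, and let
$J$ be large with $m_J\le\varepsilon\log J$. The function $m\mapsto(m/y)^m$ decreases
for $m\le y/e$. Hence for $J/2\le j\le J$ the $j$-th term is at least
$(\varepsilon/C)^{\varepsilon\log J}\ge J^{-1/2}$, and the series diverges.

Next, if $m_j\gg\log j$, apply \eqref{mj} with the largest $j$ such that
$2^j\le\sqrt{\log t}$. This gives $\varphi(t)\le(\log t)^{-m_j}$ with
$m_j\gg\log\log\log t$, which is \eqref{LILdecay}. Conversely, assume
\eqref{LILdecay} and let $j$ be large. The inequality in \eqref{mj} is trivial when
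$\log t\le2^j$. When $\log t>2^j$, we have $\log\log\log t\ge\frac12\log j$, so it
holds for all $m\le\frac c4\log j$. Therefore $m_j\gg\log j$.

\end{document}
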